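\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim.}}{\hfill$\triangle$\medskip}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cn}[1]{\operatorname{c}_{\mathsf{#1}}}
\newcommand{\icn}[1]{\operatorname{ic}_{\mathsf{#1}}}

\begin{document}

\title{The induced covering numbers of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
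Suppose that the edges of a graph $H$ are covered by graphs from a class $\cG$, with every vertex in few of them.
Does $H$ have a similar cover by \emph{induced} subgraphs from $\cG$?
For hereditary classes of bounded average degree the answer is known to be yes.

We prove that among hereditary classes with no $K_{s,s}$-subgraph these are the only ones.
For every other such class there are bipartite graphs of union covering number at most~$2$ and arbitrarily large local-induced covering number.
As a consequence we characterize the monotone classes for which local covers can be made induced, both on graphs of bounded chromatic number and on all graphs.
We also separate the folded covering number from its induced version.
This settles all $21$ cases left open in the classification of Goetze and Zang, and it disproves the hypothesis under which they had resolved twelve of them.
\end{abstract}

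\section{Introduction}\label{sec:introduction}

All graphs in this paper are finite and simple.
Arboricity, thickness, track number and chromatic index each count how many graphs of a prescribed kind are needed to cover the edges of a given graph.
Knauer and Ueckerdt~\cite{KU16} placed such parameters in one framework, which was extended in~\cite{BSU18}.
The graph $H$ to be covered is called the \emph{host}, and the graphs that may be used form the \emph{guest class} $\cG$.
Our guest classes are \emph{hereditary}, that is, closed under taking induced subgraphs, and they contain $K_2$.
A class is \emph{monotone} if it is closed under taking arbitrary subgraphs.

Let us call a vertex-disjoint union of guests a \emph{layer}.
The \emph{union covering number} $\cn{u}(H)$ is the least number of subgraphs of $H$ that are layers and together contain all edges of $H$.
The \emph{local covering number} $\cn{l}(H)$ is the least $k$ such that the edges of $H$ can be covered by subgraphs from $\cG$, with each vertex in at most $k$ of them.
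The \emph{folded covering number} $\cn{f}(H)$ is the least $k$ for which there is an edge-surjective homomorphism $\varphi$ from a disjoint union of guests $G_1,\ldots,G_t$ to $H$ such that each vertex has at most $k$ preimages.

In many covering problems the pieces have to be induced.
A subgraph of $H$ is \emph{weak induced} if each of its components is an induced subgraph of $H$.
Following Goetze and Zang~\cite{GZ26}, we define the {\bf\emph{induced covering numbers}} $\icn{u}(H)$, $\icn{l}(H)$ and $\icn{f}(H)$ by requiring that the layers, the covering subgraphs and the images $\varphi(G_i)$, respectively, are weak induced.
Then
\[
 \cn{f}\leq\cn{l}\leq\cn{u},\qquad \icn{f}\leq\icn{l}\leq\icn{u},\qquad \cn{x}\leq\icn{x}\quad\text{for }\mathsf{x}\in\{\mathsf{u},\mathsf{l},\mathsf{f}\}.
\]

As an illustration, take the $C_4$-free graphs as guests and $K_{3,3}$ as the host.
A $6$-cycle and a perfect matching show that $\cn{u}(K_{3,3})=2$.
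The only connected guests that occur as induced subgraphs are stars, and a star forest in $K_{3,3}$ has at most four edges.
Hence $\icn{u}(K_{3,3})=3$.

The question is how large this gap can become.
A class $\cH$ of hosts is \emph{$\mathsf{x}$-bounded} for $\cG$ if there is a function $f$ with $\icn{x}(H)\leq f(\cn{x}(H))$ for all $H\in\cH$.
Axenovich, D\"orr, Rollin and Ueckerdt~\cite{ADRU19} proved that $\icn{u}\leq 4\cn{u}^2$ when the guests are the forests.
Goetze and Zang extended this to all sparse guest classes.

\begin{proposition}[Goetze and Zang~\cite{GZ26}]\label{prop:sparse}
If $\cG$ is hereditary and its members have bounded average degree, then the class of all graphs is $\mathsf{x}$-bounded for each $\mathsf{x}\in\{\mathsf{u},\mathsf{l},\mathsf{f}\}$.
\end{proposition}

They examined $240$ combinations of a covering number, a condition on the guests and a condition on the hosts, and decided $219$ of them.
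In each of the other $21$ cases we have $\mathsf{x}\in\{\mathsf{u},\mathsf{l},\mathsf{f}\}$, the guest class is hereditary or monotone, and each of the two classes either has bounded chromatic number or is subject to no sparsity condition.
For the twelve cases with hosts of bounded chromatic number they derived boundedness from an unproved hypothesis.

\paragraph{Our results:}
Our main theorem is a converse of Proposition~\ref{prop:sparse}.
It applies to every guest class that excludes a complete bipartite subgraph, however slowly the density of its members grows.

\begin{theorem}\label{thm:main}
Let $\cG$ be a hereditary class of unbounded average degree, and suppose that for some $s$ no member of $\cG$ contains $K_{s,s}$ as a subgraph.
Then for every $k$ there is a bipartite graph $H$ with $\cn{u}(H)\leq2$ and $\icn{l}(H)>k$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} does not hold with $\icn{f}$ in place of $\icn{l}$.
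If $\cG$ is closed under disjoint unions, then the guests of a folded cover can be merged into a single guest.
Its image contains all edges of $H$, so $\icn{f}=\cn{f}$.
\end{remark}

For monotone guest classes we obtain the following characterizations.

\begin{theorem}\label{thm:monotone}
Let $\cG$ be a monotone guest class.
\begin{enumerate}[label=(\roman*)]
\item\label{it:chi} Let $r\geq2$ and $\mathsf{x}\in\{\mathsf{u},\mathsf{l}\}$.
The class of $r$-colorable graphs is $\mathsf{x}$-bounded if and only if $\cG$ has bounded average degree or contains all bipartite graphs.
\item\label{it:local} The class of all graphs is $\mathsf{l}$-bounded if and only if $\cG$ has bounded average degree or contains all graphs.
\item\label{it:union} Suppose that $\cG$ is defined by a finite non-empty list of forbidden subgraphs.
The class of all graphs is $\mathsf{u}$-bounded if and only if the list contains a forest.
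\end{enumerate}
\end{theorem}

By the remark above, a separation for folded covers needs a guest class that is not closed under disjoint unions.
We construct such a class.

\begin{theorem}\label{thm:folded}
There is a monotone class $\cG$ of bipartite graphs such that for every $k$ some bipartite graph $H$ satisfies $\cn{u}(H)\leq2$ and $\icn{f}(H)>k$.
\end{theorem}

The guests and hosts in Theorem~\ref{thm:folded} meet the conditions of each of the open cases, and all three induced covering numbers are at least $\icn{f}$.

\begin{corollary}\label{cor:table}
In each of the $21$ cases left open in~\cite{GZ26} there are a guest class and a host class for which boundedness fails.
In particular, the hypothesis used there for twelve of these cases is false.
\end{corollary}

\paragraph{Organization of the paper:}
Section~\ref{sec:preliminaries} translates induced covers into labelings of the vertices and collects the tools we need.
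Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorem~\ref{thm:monotone} in Section~\ref{sec:monotone}, and Theorem~\ref{thm:folded} in Section~\ref{sec:folded}.
In Section~\ref{sec:conclusions} we discuss the guest classes that our results do not reach.

\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Notation:}
We write $[n]=\{1,\ldots,n\}$.
The neighborhood of a vertex $v$ in $G$ is $N_G(v)$, and $G[U]$ is the subgraph induced by $U$.

\paragraph{Covers and labels:}
A \emph{$k$-cover} of a graph $H$ is a family $(U_\lambda)_{\lambda\in\Lambda}$ of vertex sets such that every edge has both ends in one of the sets and every vertex lies in at most $k$ of them.
The indices $\lambda$ are called \emph{labels}, and we put $L(v)=\{\lambda\mid v\in U_\lambda\}$.
Thus $|L(v)|\leq k$, and adjacent vertices have a common label.
Since $\cG$ is hereditary, $\icn{l}(H)\leq k$ holds if and only if $H$ has a $k$-cover in which every set induces a guest.

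Our first lemma allows us to use any fixed number of layers in place of two.

\begin{lemma}\label{lem:layers}
Suppose that $\icn{l}(H)\leq k$ for all bipartite $H$ with $\cn{u}(H)\leq2$.
Then $\icn{l}(H)\leq tk^{t-1}$ for all bipartite $H$ with $\cn{u}(H)\leq t$.
\end{lemma}
\begin{proof}
Write $H=H_1\cup\cdots\cup H_t$ with layers $H_i$.
As $K_1\in\cG$, we may assume that they are spanning.
We show by induction on $j$ that $H_1$ has a $k^{j-1}$-cover whose sets induce guests in $H_1\cup\cdots\cup H_j$.

For $j=1$ take the components of $H_1$.
If $U$ is a set of the cover for $j$, then $(H_1\cup\cdots\cup H_{j+1})[U]$ is the union of a guest and the layer $H_{j+1}[U]$.
By assumption this graph has a $k$-cover by sets that induce guests.
Replacing every $U$ by such a cover proves the statement for $j+1$.

So $H_1$ has a $k^{t-1}$-cover whose sets induce guests in $H$.
The same holds for every $H_i$, and we take the union of these $t$ covers.
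\end{proof}

\paragraph{Cores:}
Fix $k$, and let $\cF$ be a family of subsets of a finite set $\Lambda$, each of size at most $k$.
A set $I\subseteq\Lambda$ with $|I|\leq k$ is \emph{forced} if every $T\subseteq\Lambda$ that has size at most $k$ and meets all members of $\cF$ also meets $I$.
A \emph{core} of $\cF$ is an inclusion-minimal forced set.
The next lemma is a standard application of the sunflower lemma.
Bounded kernels of this kind go back to Ca{\l}czy\'nska-Kar{\l}owicz~\cite{CK64}.

\begin{lemma}\label{lem:cores}
Every member of $\cF$ contains a core, and $\cF$ has at most $\kappa(k)=(k+1)!\,k^k$ cores.
\end{lemma}
\begin{proof}
The members of $\cF$ are forced, which gives the first statement.
Suppose that $k+1$ distinct cores form a sunflower, meaning that any two of them have the same intersection $Z$.
A set of size at most $k$ that meets all $k+1$ cores must meet $Z$.
Hence $Z$ is forced, which contradicts the minimality of the cores.

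By a theorem of Erd\H{o}s and Rado~\cite{ER60}, a family of $j$-element sets with no sunflower of $k+1$ sets has at most $j!\,k^j$ members.
Summing over $0\leq j\leq k$ gives the bound.
\end{proof}

Finally, we use the following theorem to pass to bipartite guests.

\begin{proposition}[Kwan, Letzter, Sudakov and Tran~\cite{KLST20}]\label{prop:KLST}
For all $r\geq3$ and $d$ there is a $D$ such that every $K_r$-free graph of minimum degree at least $D$ has an induced bipartite subgraph of minimum degree at least $d$.
\end{proposition}

\section{Guest classes with no large complete bipartite subgraph}\label{sec:main}

Theorem~\ref{thm:main} will follow from a Ramsey-type statement about a single bipartite graph.

\begin{theorem}\label{thm:force}
For all $s\geq2$ and $k\geq1$ there is a $D$ with the following property.
For every bipartite graph $G_0$ of average degree at least $D$ there is a bipartite graph $H$ such that:
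\begin{enumerate}[label=\textbf{(\arabic*)}]
\item\label{it:layers} $H$ is the union of $s+1$ graphs, each a vertex-disjoint union of copies of induced subgraphs of $G_0$.
\item\label{it:biclique} Every $k$-cover of $H$ contains a set $U$ for which $H[U]$ has a $K_{s,s}$-subgraph.
\end{enumerate}
\end{theorem}

We first pass to an induced subgraph in which one side $A$ is much larger than the other side $B$.
Its $k$-covers have so few restrictions to $B$ that a single collection of disjoint tuples in $A$ can deal with all of them: for each cover, the vertices of some tuple are forced to take a label from one common set of size at most $k$.
We then add edges to the tuples in such a way that every choice of these labels produces a $K_{s,s}$.

\subsection{Unbalanced induced subgraphs}

Passing to a very unbalanced subgraph by sampling one side is a known device, used for instance by K\"uhn and Osthus~\cite{KO04}.
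We need the following induced form.

\begin{lemma}\label{lem:unbalanced}
For all positive integers $m,t,M$ there is a $D$ such that every bipartite graph of average degree at least $D$ has an induced subgraph with sides $A$ and $B=B_1\dot\cup\cdots\dot\cup B_m$, where $|A|\geq M|B|>0$ and every vertex of $A$ has exactly $t$ neighbors in each $B_i$.
\end{lemma}
\begin{proof}
Take an induced subgraph that maximizes the ratio $\delta$ of edges to vertices.
Then $\delta\geq D/2$, and by maximality all degrees in this subgraph are at least $\delta$.
Let $A_0$ and $B_0$ be its sides, with $|A_0|\geq|B_0|$.
There are at most $2\delta|A_0|$ edges, so at least half of the vertices of $A_0$ have degree at most $4\delta$.

Assume that $\delta\geq2mt$.
Independently for each vertex of $B_0$, put it into $B_i$ with probability $1/\delta$ for each $i\in[m]$, and discard it otherwise.
Let $A$ consist of the vertices of $A_0$ with exactly $t$ neighbors in each $B_i$.
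A vertex of degree $g$ with $\delta\leq g\leq4\delta$ belongs to $A$ with probability
\[
 \frac{g!}{(t!)^m(g-mt)!}\,\delta^{-mt}\Bigl(1-\frac m\delta\Bigr)^{g-mt}
 \;\geq\;2^{-mt}(t!)^{-m}e^{-8m}=:p.
\]
Therefore $|A|-M|B|$ has expectation at least $(p/2-Mm/\delta)|A_0|$, which is positive for large $D$.
In an outcome with $|A|>M|B|$ the set $A$ is non-empty, and hence so is $B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:force}}

Let $\kappa=\kappa(k)$ and $N=sk^{\kappa}$, and let $\cS$ be the family of all $s$-element subsets of $[N]$.
Put
\[
 t=s\kappa,\qquad d=t|\cS|,\qquad c=(2^{k+3}d)^{-N}.
\]
Choose an integer $M\geq2^{k+4}N$ such that
\begin{equation}\label{eq:M}
 N\bigl(1+c^{-1}k\ln(2+kd^2\mu)\bigr)\leq\mu/2\qquad\text{for all }\mu\geq M.
\end{equation}
If $D$ is large enough, then by Lemma~\ref{lem:unbalanced} the graph $G_0$ has an induced subgraph $G$ with sides $A$ and $B=\dot\bigcup_{\sigma\in\cS}B_\sigma$ such that $\mu=|A|/|B|\geq M$ and each $x\in A$ has exactly $t$ neighbors in each $B_\sigma$.
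In particular, all vertices of $A$ have degree $d$ in $G$.

Call a $k$-cover $(U_\lambda)_{\lambda\in\Lambda}$ of $G$ \emph{connected} if each $G[U_\lambda]$ is connected and has an edge.
Its \emph{pattern} is the multiset of the sets $U_\lambda\cap B$.
The pattern determines $\Lambda$ and the sets $L(y)$, $y\in B$, up to renaming the labels.

\begin{claim}\label{cl:count}
The connected $k$-covers of $G$ have at most $(2+kd^2\mu)^{k|B|}$ different patterns.
\end{claim}
\begin{claimproof}
Let $\Gamma$ be the graph on $B$ in which two vertices are adjacent if they have a common neighbor in $G$.
Then $\deg_\Gamma(y)\leq d\deg_G(y)$, and each set $U_\lambda\cap B$ induces a connected subgraph of $\Gamma$.
Choose a rooted spanning tree in each of these subgraphs.

Give every $y\in B$ exactly $k$ slots, and place the labels of $y$ in distinct slots.
For a slot of $y$ we record one of the following: that it is empty, that $y$ is the root of the tree of its label, or the slot of the parent of $y$ that holds the same label.
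These records determine the pattern.
A slot of $y$ has at most $2+kd\deg_G(y)$ possible records, and the average of $\deg_G(y)$ over $B$ is $d\mu$.
By the inequality of the arithmetic and geometric means, the number of patterns is at most
\[
 \prod_{y\in B}\bigl(2+kd\deg_G(y)\bigr)^k\leq(2+kd^2\mu)^{k|B|}.
\]
\end{claimproof}

Consider a connected $k$-cover of $G$ and a vertex $x\in A$.
By a \emph{core of $x$} we mean a core of the family $\{L(y)\mid y\in N_G(x)\}$.
The set $L(x)$ has size at most $k$ and meets every member of this family, so
\begin{equation}\label{eq:meets}
 L(x)\cap I\neq\emptyset\qquad\text{for every core $I$ of $x$.}
\end{equation}
For a core $I$ of $x$ define
\[
 \cS(x,I)=\{\sigma\in\cS\mid I\subseteq L(y)\text{ for at least $s$ vertices }y\in N_G(x)\cap B_\sigma\}.
\]
We say that $I$ is \emph{rich} for $x$ if under every coloring of $[N]$ with at most $k$ colors some member of $\cS(x,I)$ is monochromatic.

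\begin{claim}\label{cl:rich}
Every $x\in A$ has a rich core.
\end{claim}
\begin{claimproof}
Otherwise choose, for each core $I$ of $x$, a $k$-coloring of $[N]$ with no monochromatic member of $\cS(x,I)$.
By Lemma~\ref{lem:cores} the product of these colorings uses at most $k^\kappa$ colors.
Since $N=sk^\kappa$, some $\sigma\in\cS$ is monochromatic in all of them.

On the other hand, $x$ has $s\kappa$ neighbors $y$ in $B_\sigma$, and each $L(y)$ contains one of the at most $\kappa$ cores of $x$.
Thus $\sigma\in\cS(x,I)$ for some core $I$, a contradiction.
\end{claimproof}

An $N$-tuple of distinct vertices of $A$ is \emph{aligned} if some set of labels is a rich core for all of its entries.
Whether a tuple is aligned depends only on the pattern of the cover.

\begin{claim}\label{cl:random}
Let $A'\subseteq A$ with $|A'|\geq|A|/2$, and let $\cP$ be a non-empty set of patterns.
Then some tuple with entries in $A'$ is aligned for at least $c|\cP|$ patterns of $\cP$.
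\end{claim}
\begin{claimproof}
For $b\in B$ let $d'(b)=|N_G(b)\cap A'|$, so that $\sum_b d'(b)=d|A'|$.
Choose $b$ at random with probability $d'(b)/(d|A'|)$.
Then choose $x_1,\ldots,x_N$ independently and uniformly from $N_G(b)\cap A'$.
It suffices to show that, for each fixed pattern, these vertices are distinct and aligned with probability at least $c$.

For each $x\in A'$ fix a rich core $I(x)$.
Since $\cS(x,I(x))$ is non-empty, we can also fix a neighbor $b(x)$ with $I(x)\subseteq L(b(x))$.
Partition $A'$ into classes according to the pair $(b(x),I(x))$.
Each vertex $b$ occurs in at most $2^k$ such pairs.
A class of size $n$ belonging to a pair $(b,I)$ is called \emph{large} if
\[
 n\geq2N\qquad\text{and}\qquad n\geq\frac{d'(b)}{2^{k+2}d}.
\]
As $\mu\geq2^{k+4}N$, the classes that are not large contain at most
\[
 2^{k+1}N|B|+\frac{2^k}{2^{k+2}d}\sum_{b\in B}d'(b)\leq\frac{|A'|}4+\frac{|A'|}4
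\]
vertices in total.
For a large class as above, the probability that $b$ is chosen and that $x_1,\ldots,x_N$ are distinct members of the class is at least
\[
 \frac{d'(b)}{d|A'|}\cdot\frac{n\,(n/2)^{N-1}}{d'(b)^N}\;\geq\;\frac{n}{d|A'|}\,(2^{k+3}d)^{-(N-1)}.
\]
These events are disjoint, and each of them yields an aligned tuple.
The large classes contain at least half of $A'$, so the total probability is at least $\frac1{2d}(2^{k+3}d)^{-(N-1)}\geq c$.
\end{claimproof}

\begin{claim}\label{cl:tuples}
There is a set $\mathcal{T}$ of pairwise disjoint $N$-tuples in $A$ that contains an aligned tuple for every connected $k$-cover of $G$.
\end{claim}
\begin{claimproof}
We choose the tuples one at a time.
In each step we apply Claim~\ref{cl:random} to the set $A'$ of unused vertices and the set $\cP$ of patterns for which no chosen tuple is aligned.
This multiplies $|\cP|$ by at most $e^{-c}$.
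By Claim~\ref{cl:count}, the set $\cP$ is empty after at most $1+c^{-1}k|B|\ln(2+kd^2\mu)$ steps.
By~\eqref{eq:M}, that many steps use at most $\mu|B|/2=|A|/2$ vertices, so Claim~\ref{cl:random} applies in each of them.
\end{claimproof}

We now construct $H$ by adding edges to $G$.
For every $(x_1,\ldots,x_N)\in\mathcal{T}$ and every $\sigma\in\cS$, join each $x_j$ with $j\in\sigma$ to each vertex of $N_G(x_1)\cap B_\sigma$.
The graph $H$ is bipartite with sides $A$ and $B$.

To verify~\ref{it:layers}, let $X_j$ be the set of $j$-th entries of the tuples in $\mathcal{T}$.
For $p\in[s]$ and $j\in[N]$, let $Y_{p,j}$ be the union of the sets $B_\sigma$ for which $j$ is the $p$-th smallest element of $\sigma$.
Let $H_{p,j}$ be the graph on $X_j\cup Y_{p,j}$ with the edges $x_jy$, where $(x_1,\ldots,x_N)\in\mathcal{T}$ and $y\in N_G(x_1)\cap Y_{p,j}$.
Since the tuples are disjoint, replacing each $x_j$ by $x_1$ is an isomorphism from $H_{p,j}$ to $G[X_1\cup Y_{p,j}]$.
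For fixed $p$ the graphs $H_{p,1},\ldots,H_{p,N}$ are vertex-disjoint.
Finally, $H$ is the union of $G$ and the $s$ graphs $\bigcup_jH_{p,j}$.

To verify~\ref{it:biclique}, take a $k$-cover of $H$.
Replace each of its sets $U$ by the vertex sets of those components of $G[U]$ that contain an edge.
The result is a connected $k$-cover of $G$, and from now on labels refer to this cover.
By Claim~\ref{cl:tuples} there are a tuple $(x_1,\ldots,x_N)\in\mathcal{T}$ and a set $I$ that is a rich core for all its entries.
By~\eqref{eq:meets} we can color each $j\in[N]$ with a label from $L(x_j)\cap I$.
This uses at most $k$ colors.
As $I$ is rich for $x_1$, some $\sigma\in\cS(x_1,I)$ is monochromatic, say in color $\lambda\in I$.

Hence $U_\lambda$ contains the $s$ vertices $x_j$ with $j\in\sigma$, as well as $s$ vertices of $N_G(x_1)\cap B_\sigma$.
These $2s$ vertices span a $K_{s,s}$ in $H$, and $U_\lambda$ is contained in a set of the original cover.
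\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $s\geq2$.
The members of $\cG$ are $K_{2s}$-free.
Since $\cG$ is hereditary and has unbounded average degree, it contains graphs of arbitrarily large minimum degree.
By Proposition~\ref{prop:KLST} it also contains bipartite graphs of arbitrarily large average degree.

Apply Theorem~\ref{thm:force} to such a graph, with $k'=(s+1)k^s$ in place of $k$.
By~\ref{it:layers} the resulting bipartite graph $H$ has $\cn{u}(H)\leq s+1$.
No guest contains $K_{s,s}$, so~\ref{it:biclique} gives $\icn{l}(H)>k'$.
Thus the conclusion of Lemma~\ref{lem:layers} fails for $t=s+1$, and some bipartite graph $H'$ has $\cn{u}(H')\leq2$ and $\icn{l}(H')>k$.
\qed

\section{Monotone guest classes}\label{sec:monotone}

If all bipartite graphs are guests, then a separation requires hosts of large chromatic number.
We build them from the shift graphs of Erd\H{o}s and Hajnal~\cite{EH68}.

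\begin{lemma}\label{lem:shift}
Let $m\geq3$.
For every $k$ there is a graph $H$ with the following properties.
\begin{enumerate}[label=\textbf{(\alph*)}]
\item\label{it:a} Every $k$-cover of $H$ has a set that contains a $K_m$.
\item\label{it:b} The edges of $H$ are covered by bipartite subgraphs, with each vertex in at most $2m^3$ of them.
\item\label{it:c} $H$ is the union of $m$ graphs that have no odd cycle of length at most $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=2m^2+1$, let $n$ be large, and let $V$ be the set of increasing $r$-tuples with entries in $[n]$.
For $i\in[m-1]$, let $S_i$ be the graph on $V$ that joins $(a_1,\ldots,a_r)$ to $(a_{1+i},\ldots,a_{r+i})$ whenever $a_1<\cdots<a_{r+i}$.
Let $H$ be the union of $S_1,\ldots,S_{m-1}$ and a star with a new center $z$ and leaf set $V$.

Given a $k$-cover, color each tuple with a label that it shares with $z$.
This uses at most $k$ colors.
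If $n$ is large enough, Ramsey's theorem~\cite{Ram30} provides $a_1<\cdots<a_{r+m-1}$ such that all increasing $r$-tuples formed from these numbers have the same color.
The $m$ tuples $(a_j,\ldots,a_{j+r-1})$ with $j\in[m]$ are pairwise adjacent, which proves~\ref{it:a}.

For $a\in[n]$, let $S_{i,a}$ be the subgraph of $S_i$ induced by the tuples containing $a$.
Along each edge of $S_{i,a}$ the position of $a$ changes by exactly $i$, so $S_{i,a}$ has no closed walk of odd length.
Since $i<r$, every edge of $S_i$ lies in some $S_{i,a}$.
Each vertex lies in at most $r(m-1)+1\leq2m^3$ of the graphs $S_{i,a}$ and the star.
This proves~\ref{it:b}.

Finally, consider a cycle of length at most $m$ in $S_i$, and let $a$ be the middle entry of one of its tuples.
Going around the cycle moves $a$ by at most $m(m-1)$ positions, so $a$ belongs to every tuple of the cycle.
The cycle therefore lies in $S_{i,a}$ and is even.
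This proves~\ref{it:c}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:monotone}}

If $\cG$ has bounded average degree, then Proposition~\ref{prop:sparse} gives boundedness in all three parts.
Suppose next that $\cG$ has unbounded average degree and misses some bipartite graph.
By monotonicity, for some $s$ no guest contains $K_{s,s}$.
Theorem~\ref{thm:main} then gives bipartite hosts with $\cn{l}\leq\cn{u}\leq2$ and arbitrarily large $\icn{u}\geq\icn{l}$, so boundedness fails in all three parts.

It remains to treat classes $\cG$ that contain all bipartite graphs.
For an $r$-colorable host, the subgraphs induced by two color classes show that $\icn{l}\leq\icn{u}\leq\binom r2$.
This completes the proof of~\ref{it:chi}.

If $\cG$ contains all graphs, then $\icn{l}\leq1$.
Otherwise there is an $m\geq3$ such that no guest contains $K_m$.
The graphs of Lemma~\ref{lem:shift} then have $\icn{l}>k$ by~\ref{it:a} and $\cn{l}\leq2m^3$ by~\ref{it:b}.
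This completes the proof of~\ref{it:local}.

For~\ref{it:union}, note that forbidding a forest bounds the average degree.
If the list contains no forest, then $\cG$ contains all graphs of sufficiently large girth and has unbounded average degree~\cite{Erd59}.
By the first paragraph we may assume that no forbidden graph is bipartite.
Let $m$ be the largest order of a forbidden graph.
Then no guest contains $K_m$, while every graph without odd cycles of length at most $m$ is a guest.
So the graphs of Lemma~\ref{lem:shift} have $\icn{u}\geq\icn{l}>k$ by~\ref{it:a} and $\cn{u}\leq m$ by~\ref{it:c}.
\qed

\section{Folded covers}\label{sec:folded}

Our guests will be the subgraphs of a rapidly growing sequence of graphs.
Each term is obtained by the deletion method of Erd\H{o}s~\cite{Erd59}.

\begin{lemma}\label{lem:expander}
Let $0<\varepsilon<1$ and $g\geq1$.
For every sufficiently large $n$ there is a bipartite graph of girth greater than $g$, with two sides of size $n$, in which any two sets of size at least $\varepsilon n$ on opposite sides are joined by at least $n/\varepsilon$ edges.
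\end{lemma}
\begin{proof}
Include each possible edge independently with probability $24/(\varepsilon^3n)$.
Two sets as in the statement span at least $24n/\varepsilon$ edges in expectation.
By Chernoff's bound they span fewer than $12n/\varepsilon$ edges with probability at most $e^{-3n}$, and there are at most $4^n$ pairs of sets.
The expected number of cycles of length at most $g$ is bounded independently of $n$.
So for large $n$ there is an outcome in which all these pairs span at least $12n/\varepsilon$ edges and there are fewer than $n$ short cycles.
Delete one edge from each short cycle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:folded}}

Put $C_k=k\,\kappa(k)$.
We define bipartite graphs $R_1,R_2,\ldots$, each with two sides of equal size, such that $|E(R_k)|>kC_k|V(R_k)|$.
Let $R_1$ be a sufficiently large balanced complete bipartite graph.
Given $R_1,\ldots,R_k$, let $J_k$ be a disjoint union of so many copies of $R_k$ that
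\begin{equation}\label{eq:J}
 \frac{|E(J_k)|}{C_k}>\max\bigl\{\,k|V(J_k)|,\ |E(R_1)|,\ldots,|E(R_k)|\,\bigr\}.
\end{equation}
Let $a_k$ be the size of each side of $J_k$.
Obtain $R_{k+1}$ from Lemma~\ref{lem:expander} with
\[
 g=\max_{i\leq k}\,i|V(J_i)|,\qquad
 \varepsilon=\min\Bigl\{\frac{4^{-k}}{2a_k},\ \frac1{3(k+1)C_{k+1}}\Bigr\},\qquad n\geq a_k.
\]
It has at least $n/\varepsilon>(k+1)C_{k+1}\cdot2n$ edges, as required.
Let $\cG$ be the class of all graphs isomorphic to a subgraph of some $R_i$.

Fix $k$, and let $n$ and $\varepsilon$ be the parameters of $R_{k+1}$.
Place $\lfloor n/a_k\rfloor\geq n/(2a_k)$ vertex-disjoint copies of $J_k$ on the vertex set of $R_{k+1}$, respecting the sides.
Let $H$ be the union of $R_{k+1}$ and these copies.
Then $H$ is bipartite and $\cn{u}(H)\leq2$.

Suppose that $\icn{f}(H)\leq k$, as witnessed by $\varphi$.
The vertex sets of the components of the images $\varphi(G_i)$ form a $k$-cover of $H$.
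The proof of the next claim uses a random two-coloring of the labels, as in the theorem of Katona and Szemer\'edi~\cite{KS67} on covers by bipartite graphs.

\begin{claim}\label{cl:cross}
For some copy $J$ of $J_k$, any two vertices on opposite sides of $J$ have a common label.
\end{claim}
\begin{claimproof}
Otherwise choose in each copy $J$ a vertex $x_J$ on the first side and a vertex $y_J$ on the second side with $L(x_J)\cap L(y_J)=\emptyset$.
Color the labels red or blue, independently and uniformly.
With probability at least $4^{-k}$, all labels of $x_J$ are red and all labels of $y_J$ are blue.
For some coloring this happens for at least $4^{-k}n/(2a_k)\geq\varepsilon n$ copies.
By Lemma~\ref{lem:expander}, two of these copies $J,J'$, possibly equal, satisfy $x_Jy_{J'}\in E(R_{k+1})$.
A common label of $x_J$ and $y_{J'}$ would be both red and blue, a contradiction.
\end{claimproof}

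Take $J$ as in Claim~\ref{cl:cross}, and apply Lemma~\ref{lem:cores} to the sets $L(y)$ with $y$ on the second side of $J$.
Each of these sets contains a core, and each $L(x)$ with $x$ on the first side meets every core.
The cores contain at most $C_k$ labels altogether, so $C_k$ sets of the cover suffice to cover all edges of $J$.
One of them, say $U$, contains at least $|E(J_k)|/C_k$ edges of $J$.

Since the cover is weak induced, $H[U]$ is a component of $\varphi(G_i)$ for a single guest $G_i$.
Let $W$ be the set of vertices of $G_i$ that are mapped into $V(J)$.
Then $|W|\leq k|V(J_k)|$, and $G_i[W]$ has at least $|E(J_k)|/C_k$ edges.
By~\eqref{eq:J}, the guest $G_i$ contains a cycle of length at most $k|V(J_k)|$ and has more edges than each of $R_1,\ldots,R_k$.
The second property makes $G_i$ a subgraph of some $R_j$ with $j>k$.
But all these graphs have girth greater than $k|V(J_k)|$, a contradiction.
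Hence $\icn{f}(H)>k$.
\qed

\section{Conclusions}\label{sec:conclusions}

We have shown that a hereditary guest class with no $K_{s,s}$-subgraph allows union or local covers to be made induced exactly when its average degree is bounded.
If it is not, then this already fails for bipartite hosts consisting of two layers.
Theorem~\ref{thm:folded} gives a separation for folded covers and completes the classification of Goetze and Zang.

For monotone guest classes, Theorem~\ref{thm:monotone} does not fully describe union covers of hosts with unbounded chromatic number.
If $\cG$ contains all bipartite graphs and has bounded chromatic number, then the class of all graphs is $\mathsf{u}$-bounded, because $\chi(H)$ is bounded in terms of $\cn{u}(H)$.
What remains are the monotone classes that contain all bipartite graphs, have unbounded chromatic number and miss some clique.
Theorem~\ref{thm:monotone}\ref{it:union} treats those with finitely many forbidden subgraphs, and we do not know whether boundedness fails for all the others.

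\paragraph{Hereditary classes with large complete bipartite graphs:}
The assumption on $K_{s,s}$ in Theorem~\ref{thm:main} cannot be dropped.
If the guests are the complete bipartite graphs and their induced subgraphs, then every connected guest in a bipartite host is automatically induced.
It would be interesting to determine all hereditary guest classes for which the bipartite graphs are $\mathsf{l}$-bounded.

\end{document}
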